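\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eb}{\overline{\mathbf{e}}}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\Wn}{\mathcal{W}_n}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\I}{\int_0^\infty}

\title[Spectral expansion of the Gauss-Laguerre semigroups]{Spectral expansion of the Gauss-Laguerre semigroups via dilations of the invariant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Patie and Savov on the eigenvalue expansion, the heat kernel and the regularity of the non-self-adjoint Gauss-Laguerre semigroups. The dilations of the invariant density form a generating function for the co-eigenfunctions. One application of Cauchy's inequality therefore replaces the saddle point analysis, and the threshold time $-\ln(2^\alpha-1)$ comes from the inequality $|(1-z)^{1/\alpha}-1|\leq(1+|z|)^{1/\alpha}-1$. The same generating function constructs the semigroup and shows that this threshold cannot be lowered.
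\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\alpha\in(0,1)$ and $\beta\geq1-\frac1\alpha$, and put $b=\beta+\frac1\alpha\geq1$. In \cite{PS}, Patie and Savov introduced the Gauss-Laguerre operator
\begin{equation}\label{eq:L}
\mathbf{L}f(x)=\Big(\frac{\Gamma(\alpha b+\alpha)}{\Gamma(\alpha b)}-x\Big)f'(x)+\frac{\sin(\alpha\pi)}{\pi}\,x\int_0^1f''(xy)g_{\alpha,\beta}(y)\,dy,
\end{equation}
a non-local counterpart of the Laguerre operator. Here
\[
g_{\alpha,\beta}(y)=\Gamma(\alpha)\int_0^y\frac{r^b\,dr}{(1-r^{1/\alpha})^{\alpha+1}},
\]
and termwise integration gives the hypergeometric form of $g_{\alpha,\beta}$ used in \cite{PS}. On $\R_+=(0,\infty)$, consider the probability density $\e$ and its moments,
\[
\e(x)=\frac{x^{b-1}e^{-x^{1/\alpha}}}{\alpha\Gamma(\alpha b)},\qquad m(u)=\I x^u\e(x)\,dx=\frac{\Gamma(\alpha u+\alpha b)}{\Gamma(\alpha b)},\quad u\geq0.
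\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\Lt(\e)$, and $\mathcal A$ for the space of polynomials. The following statement specifies the Gauss-Laguerre semigroup. Its existence is known from \cite{PS}, but we prove it again, so that nothing from that paper is assumed.

\begin{theorem}\label{thm:exist}
There is a unique strongly continuous contraction semigroup $(P_t)_{t\geq0}$ on $\Lt(\e)$ whose generator agrees with $\mathbf L$ on $\mathcal A$, and $\mathcal A$ is a core. It is induced by a unique Markov transition function on $[0,\infty)$ that maps compactly supported continuous functions to continuous functions. The measure $\e(x)dx$ is invariant.
\end{theorem}

Pointwise values $P_tf(x)$ always refer to this transition function. The eigenfunctions and co-eigenfunctions are
\[
\Pn(x)=\sum_{k=0}^n(-1)^k\binom nk\frac{x^k}{m(k)},\qquad \Rn=\frac{\Wn}{\e},\qquad \Wn(x)=\frac{1}{n!}\big(x^n\e(x)\big)^{(n)}.
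\]
Two subspaces of $\Lt(\e)$ enter the main result. The first is $\Lt(\eb)$, where, for fixed $0<\gamma<\alpha$ and $\eta>0$,
\[
\eb(x)=x^{b-1}e^{\eta x^{1/\gamma}}.
\]
The second is the range $\mathrm{Ran}(\Lambda)$ of the intertwining operator of \cite{PS}. It acts on $\Lt(\varepsilon)$, where $\varepsilon(x)=e^{-x}$, by
\begin{equation}\label{eq:Lambda}
\Lambda g(x)=\E[g(xY)],\qquad\text{where } Y>0 \text{ and }\ \E[Y^u]=\frac{\Gamma(u+1)}{m(u)},\quad u\geq0;
\end{equation}
see Lemma \ref{lem:Lambda}. Finally, let $T_\alpha=-\ln(2^\alpha-1)$. Our purpose is to give a simple proof of the main theorem of \cite{PS}, which is Theorem 1.4 in its arXiv version.

\begin{theorem}[Patie and Savov]\label{thm:main}
Let either $f\in\Lt(\e)$ and $T=T_\alpha$, or $f\in\mathrm{Ran}(\Lambda)\cup\Lt(\eb)$ and $T=0$. Let $k,p,q$ be non-negative integers.
\begin{enumerate}[(a)]
\item For $t>T$ we have, in $\Lt(\e)$,
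\begin{equation}\label{eq:exp}
P_tf=\sum_{n=0}^\infty e^{-nt}\langle f,\Rn\rangle\,\Pn .
\end{equation}
The map $t\mapsto P_t$ extends holomorphically, in operator norm, to $\Re t>T_\alpha$.
\item The function $(t,x)\mapsto P_tf(x)$ belongs to $\mathrm C^\infty((T,\infty)\times\R_+)$ and, with locally uniform convergence,
\[
\partial_t^k\partial_x^pP_tf(x)=\sum_{n=p}^\infty(-n)^ke^{-nt}\langle f,\Rn\rangle\,\Pn^{(p)}(x).
\]
\item For $t>0$ and $x\geq0$, the transition probability $P_t(x,dy)$ has a density $P_t(x,y)$. This density belongs to $\mathrm C^\infty(\R_+^3)$ and, locally uniformly in $t,y>0$ and $x\geq0$,
\[
\partial_t^k\partial_x^p\partial_y^qP_t(x,y)=\sum_{n=p}^\infty(-n)^ke^{-nt}\,\Pn^{(p)}(x)\,\Wn^{(q)}(y).
\]
\item The semigroup is strong Feller: for $t>0$, $P_t$ maps bounded Borel functions to bounded continuous functions.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[1)]
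\item We have corrected two misprints of the arXiv version of \cite{PS}. There, $\e$ lacks the normalizing factor $1/\alpha$, and $\Rn$ carries an extra sign $(-1)^n$. Taking $f=\mathcal P_0$ and $f=\mathcal P_1$ in \eqref{eq:exp} shows that both corrections are necessary.
\item The time $T_\alpha$ is optimal: for each $t<T_\alpha$, the series \eqref{eq:exp} diverges in $\Lt(\e)$ for some $f\in\Lt(\e)$. This is checked in Remark \ref{rem:sharp}.
\end{enumerate}
\end{remark}

Most of the work in \cite{PS} goes into bounding the norms of $\Rn$. This is done by uniform saddle point estimates of a Mellin-Barnes integral, in several ranges of $xn^{-\alpha}$, which are then matched and integrated. The later memoir \cite{PS2} treats a much larger class of semigroups. It uses the Gauss-Laguerre semigroups as reference semigroups, and it also contains contour integral bounds that lead to other threshold times. We observe that Theorem \ref{thm:main} requires only exponential rates, and that these can be read off from a generating function. We then define the heat kernel by its series and prove that it is positive by Bernstein's theorem. Part (c) then holds by construction, and the expansions on $\Lt(\e)$ and $\Lt(\eb)$ follow by termwise integration. No frames, Mellin convolution equations or self-similar Markov processes are needed. We do not recover the finer pointwise asymptotics of \cite{PS}.

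Several ingredients come from earlier work. In the variable $x^{1/\alpha}$, the functions $\Pn$ and $\Rn$ are, up to normalization, Konhauser's biorthogonal polynomials \cite{Kon} with a non-integer parameter. The generating function \eqref{eq:gen} is the one found for these polynomials by Carlitz \cite{Car} and Prabhakar \cite{Pra}. The computation in Lemma \ref{lem:eigen}, the contraction property of $\Lambda$ and its use on $\mathrm{Ran}(\Lambda)$ follow \cite{PS}. The underlying factorization of the exponential law is of the type studied by Bertoin and Yor \cite{BY}. The Laplace transform \eqref{eq:laplace} is, after normalization, that of a continuous state branching process with immigration \cite{KW}; see \cite{Pat} for the self-similar case. Spectral expansions of such processes were derived from generating functions by Ogura \cite{Ogu} and by Chazal, Loeffen and Patie \cite{CLP}. Everything we need from these works is proved below.

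Section \ref{sec:aux} states the two propositions on which the argument rests, and Section \ref{sec:prel} contains preliminaries. The proofs occupy Sections \ref{sec:props} to \ref{sec:main}.

\section{Auxiliary results}\label{sec:aux}

Let $\C_\pi=\C\setminus(-\infty,0]$. For $\Re s>0$ and $y\in\C_\pi$, set, with principal branches,
\[
\e_s(y)=\frac{s^{-b}y^{b-1}}{\alpha\Gamma(\alpha b)}\exp\big(-s^{-1/\alpha}y^{1/\alpha}\big).
\]
For $s,y>0$ this is the dilated density $s^{-1}\e(y/s)$.

\begin{proposition}\label{prop:id}
For $s>0$ and $n\geq0$,
\begin{equation}\label{eq:mom}
\I\Pn(x)\e_s(x)\,dx=(1-s)^n,\qquad\I|\Pn(x)|\e_s(x)\,dx\leq(1+s)^n.
\end{equation}
For $|z|<1$ and $y\in\C_\pi$,
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty\Wn(y)z^n=\e_{1-z}(y).
\end{equation}
\end{proposition}

In the sequel, $C$ denotes finite constants that do not depend on $n$.

\begin{proposition}\label{prop:bounds}
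Let $0<r<1$.
\begin{enumerate}[(i)]
\item $\|\Pn\|\leq1$, and $\sup_K|\Pn|\leq Cr^{-n}$ for each compact set $K\subset\C$.
\item $\sup_K|\Wn|\leq Cr^{-n}$ if $K$ is a compact subset of $\C_\pi$ or an interval $(0,N]$.
\item $\I\Wn^2(y)/\eb(y)\,dy\leq Cr^{-2n}$.
\item If $r<2^\alpha-1$, then $\|\Rn\|\leq Cr^{-n}$.
\end{enumerate}
Moreover, $\langle\mathcal P_j,\Rn\rangle=\delta_{jn}$ for all $j,n\geq0$.
\end{proposition}

\section{Preliminaries}\label{sec:prel}

\subsection{Classical facts}
A smooth function $F$ on $\R_+$ is completely monotone if $(-1)^kF^{(k)}\geq0$ for all $k\geq 0$. By Bernstein's theorem, such a function is the Laplace transform of a positive measure on $[0,\infty)$. Products of completely monotone functions are completely monotone. So is $F\circ\phi$, whenever $\phi>0$ and both $F$ and $\phi'$ are completely monotone. A signed measure whose Laplace transform converges absolutely for large arguments is determined by the values of the transform at such arguments. For these facts, see \cite[XIII.1 and XIII.4]{Fel}.

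The Laguerre polynomials $\Ln(x)=\sum_{k=0}^n(-1)^k\binom nk x^k/k!$ form an orthonormal basis of $\Lt(\varepsilon)$. The space $\mathcal A$ is dense in $\Lt(\e)$. Indeed, $\e$ has all exponential moments, so if $h\perp\mathcal A$, the Fourier transform of $h\e$ is entire and all its Taylor coefficients vanish.

\subsection{The operators $\mathbf L$ and $\Lambda$}

\begin{lemma}\label{lem:eigen}
For all $n\geq0$, $\mathbf L\Pn=-n\Pn$.
\end{lemma}

\begin{proof}
For $k\geq1$, Fubini's theorem, the reflection formula and the substitution $r=v^\alpha$ give
\begin{align*}
\frac{\sin(\alpha\pi)}{\pi}(k-1)\int_0^1y^{k-2}g_{\alpha,\beta}(y)\,dy
&=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^1\frac{v^{\alpha b+\alpha-1}-v^{\alpha b+\alpha k-1}}{(1-v)^{\alpha+1}}\,dv\\
&=\frac{m(k)}{m(k-1)}-m(1).
\end{align*}
The last step uses $\int_0^1(v^{a-1}-v^{a'-1})(1-v)^{c-1}dv=B(a,c)-B(a',c)$, which extends analytically from $\Re c>0$ to $c=-\alpha$. Thus the monomials $\pi_k(x)=x^k/m(k)$ satisfy $\mathbf L\pi_k=k(\pi_{k-1}-\pi_k)$, and $\mathbf L\pi_0=0$. The linear bijection $\pi_k\mapsto w^k$ therefore turns $\mathbf L$ into $(1-w)\frac{d}{dw}$. It sends $\Pn$ to $(1-w)^n$, and the claim follows.
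\end{proof}

\begin{lemma}\label{lem:Lambda}
A variable $Y$ as in \eqref{eq:Lambda} exists. The operator $\Lambda$ is a contraction from $\Lt(\varepsilon)$ to $\Lt(\e)$, and $\Lambda\Ln=\Pn$.
\end{lemma}

\begin{proof}
Let $S$ be positive and stable, with $\E[e^{-\lambda S}]=e^{-\lambda^\alpha}$. Integration against $\lambda^{\alpha u-1}d\lambda$ gives $\E[S^{-\alpha u}]=\Gamma(u)/(\alpha\Gamma(\alpha u))$ for $u>0$. Let $M$ have the size-biased law of $S^{-\alpha}$. Let $B$ be an independent beta variable with parameters $(\alpha,\alpha b-\alpha)$, with $B=1$ if $b=1$. Then
\[
\E[M^u]=\frac{\Gamma(u+1)\Gamma(\alpha)}{\Gamma(\alpha u+\alpha)},\qquad\E[B^{\alpha u}]=\frac{\Gamma(\alpha u+\alpha)\Gamma(\alpha b)}{\Gamma(\alpha)\Gamma(\alpha u+\alpha b)},
\]
so $Y=MB^\alpha$ has the required moments. If $X$ has density $\e$ and is independent of $Y$, then $\E[(XY)^u]=\Gamma(u+1)$, so $XY$ has density $\varepsilon$. By Jensen's inequality,
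\[
\|\Lambda g\|^2\leq\E[|g(XY)|^2]=\|g\|^2_{\Lt(\varepsilon)}.
\]
Finally, $\Lambda$ maps $x^k/k!$ to $x^k/m(k)$.
\end{proof}

\section{Proof of Propositions \ref{prop:id} and \ref{prop:bounds}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:id}}
Since $\I x^k\e_s(x)dx=s^km(k)$, both parts of \eqref{eq:mom} follow from the binomial theorem.

Expanding the exponential, write $\e(y)=\sum_kc_ky^{a_k-1}$ on $\C_\pi$, where $a_k=b+k/\alpha$ and $c_k=(-1)^k/(k!\,\alpha\Gamma(\alpha b))$. Termwise differentiation gives
\[
\Wn(y)=\sum_{k=0}^\infty c_k\,\frac{a_k(a_k+1)\cdots(a_k+n-1)}{n!}\,y^{a_k-1}.
\]
Multiply by $z^n$ and sum over $n$. The binomial series yields $\sum_kc_k(1-z)^{-a_k}y^{a_k-1}$, which is $\e_{1-z}(y)$. The two sums may be exchanged because $\sum_k|c_k|(1-|z|)^{-a_k}|y|^{a_k-1}<\infty$. \qed

\subsection{Proof of Proposition \ref{prop:bounds}}
Lemma \ref{lem:Lambda} gives $\|\Pn\|=\|\Lambda\Ln\|\leq1$. As $m(k)^{1/k}\to\infty$, we have $|x|^k/m(k)\leq C(r^{-1}-1)^k$ for all $x\in K$ and all $k$. The binomial theorem completes the proof of (i).

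Cauchy's inequality applied to \eqref{eq:gen} gives $|\Wn(y)|\leq r^{-n}\max_{|z|=r}|\e_{1-z}(y)|$ on $\C_\pi$. In particular, uniformly in $y>0$,
\begin{equation}\label{eq:cauchy}
|\Wn(y)|\leq Cr^{-n}y^{b-1}e^{-\kappa y^{1/\alpha}},\qquad\kappa=\min_{|z|=r}\Re\big((1-z)^{-1/\alpha}\big).
\end{equation}
These bounds prove (ii), since $b\geq1$. They also prove (iii), whatever the sign of $\kappa$, since $1/\gamma>1/\alpha$.

Next, \eqref{eq:cauchy} gives
\[
\|\Rn\|^2\leq Cr^{-2n}\I y^{b-1}e^{-(2\kappa-1)y^{1/\alpha}}dy,
\]
so (iv) amounts to showing that $\kappa>\frac12$ when $r<2^\alpha-1$. Let $|z|=r$ and $w=(1-z)^{1/\alpha}$. Then
\[
|w-1|=\Big|\frac z\alpha\int_0^1(1-vz)^{\frac1\alpha-1}dv\Big|\leq\frac r\alpha\int_0^1(1+vr)^{\frac1\alpha-1}dv=(1+r)^{\frac1\alpha}-1<1.
\]
The inequality $|w-1|<1$ reads $|w|^2<2\Re w$, that is, $\Re(1/w)>\frac12$. This proves (iv).

Finally, for small real $z$, the series $\sum_nz^n\Rn$ converges in $\Lt(\e)$ by (iv), and its sum is $\e_{1-z}/\e$. Hence $\sum_nz^n\langle\mathcal P_j,\Rn\rangle=z^j$ by \eqref{eq:mom}, which is the biorthogonality. \qed

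\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We \emph{define}
\begin{equation}\label{eq:kernel}
P_t(x,y)=\sum_{n=0}^\infty e^{-nt}\Pn(x)\Wn(y).
\end{equation}
By Proposition \ref{prop:bounds}(i) and (ii), with $r$ close to $1$, this series converges absolutely and locally uniformly on $\{\Re t>0\}\times\C\times\C_\pi$. Its sum is therefore holomorphic there. For fixed $t>0$, it is also bounded on each set $[0,N]\times(0,N]$. For $t>0$, put $P_tf(x)=\I P_t(x,y)f(y)\,dy$, and let $P_0$ be the identity.

The substitution $x=u^\alpha$, $s=\lambda^{-\alpha}$ gives
\begin{equation}\label{eq:subst}
\e_s(x)\,dx=\frac{\lambda^{\alpha b}}{\Gamma(\alpha b)}\,e^{-\lambda u}u^{\alpha b-1}du,
\end{equation}
so integration against the family $(\e_s)_{s>0}$ is a Laplace transform.

\begin{lemma}\label{lem:pos}
Let $t,y>0$. Then $P_t(x,y)\geq0$ for all $x\geq0$, and for all $s>0$,
\begin{equation}\label{eq:flow}
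\I\e_s(x)P_t(x,y)\,dx=\e_\sigma(y),\qquad\text{where }\ 1-\sigma=e^{-t}(1-s).
\end{equation}
\end{lemma}

\begin{proof}
If $1+s<e^t$, the inequality in \eqref{eq:mom} allows us to integrate \eqref{eq:kernel} termwise. The result is $\sum_ne^{-nt}(1-s)^n\Wn(y)$, which equals $\e_\sigma(y)$ by \eqref{eq:gen}. So \eqref{eq:flow} holds for small $s$, with an absolutely convergent integral.

Put $A(\lambda)=e^{-t}+(1-e^{-t})\lambda^\alpha$ and $\phi(\lambda)=\lambda A(\lambda)^{-1/\alpha}$. With $s=\lambda^{-\alpha}$ we have $\sigma=\lambda^{-\alpha}A(\lambda)$, and by \eqref{eq:subst} the identity \eqref{eq:flow} is equivalent to
\begin{equation}\label{eq:laplace}
\I e^{-\lambda u}u^{\alpha b-1}P_t(u^\alpha,y)\,du=\frac{y^{b-1}}{\alpha}\,A(\lambda)^{-b}\,e^{-y^{1/\alpha}\phi(\lambda)}.
\end{equation}
Since $A'$ is completely monotone, so are $A^{-b}$ and $\phi'=e^{-t}A^{-1-1/\alpha}$. Hence the right-hand side of \eqref{eq:laplace} is completely monotone on $\R_+$, and is the Laplace transform of a positive measure. As \eqref{eq:laplace} holds for large $\lambda$, this measure is $u^{\alpha b-1}P_t(u^\alpha,y)\,du$. Thus \eqref{eq:laplace} holds for all $\lambda>0$, and the continuous function $P_t(\cdot,y)$ is non-negative on $[0,\infty)$.
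\end{proof}

Positivity, continuity in $x$ and Fatou's lemma have the following consequence, for Borel $h\geq0$ and continuous $H$ on $[0,\infty)$:
\begin{equation}\label{eq:fatou}
\text{if }P_th=H\text{ almost everywhere, then }P_th\leq H\text{ everywhere.}
\end{equation}

\begin{lemma}\label{lem:Pt}
For $t>0$, $n\geq0$ and every $x\geq0$, we have $P_t\Pn(x)=e^{-nt}\Pn(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pos}, Fubini's theorem and \eqref{eq:mom}, for all $s>0$,
\[
\I\e_s(x)P_t\Pn(x)\,dx=(1-\sigma)^n=\I\e_s(x)\,e^{-nt}\Pn(x)\,dx.
\]
By \eqref{eq:subst} and uniqueness of Laplace transforms, the claim holds for almost every $x$.

It remains to see that each function $M_k(x)=\I y^kP_t(x,y)\,dy$ is continuous. The $\Pn$ span $\mathcal A$, so each $M_k$ agrees almost everywhere with a polynomial, and is locally bounded by \eqref{eq:fatou}. Hence
\[
\int_N^\infty y^kP_t(x,y)\,dy\leq\frac{M_{k+1}(x)}{N}\longrightarrow0\qquad(N\to\infty)
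\]
locally uniformly in $x$. The integral over $(0,N]$ is continuous in $x$ by bounded convergence, so $M_k$ is continuous.
\end{proof}

We can now prove Theorem \ref{thm:exist}. The case $n=0$ of Lemma \ref{lem:Pt} shows that each $P_t(x,\cdot)$ is a probability density. These densities are pointwise continuous in $x$, hence continuous in $\mathrm L^1(\R_+)$ by Scheff\'e's lemma. Therefore
\begin{equation}\label{eq:SF}
P_tf\text{ is bounded and continuous on $[0,\infty)$ if $t>0$ and $f$ is bounded Borel.}
\end{equation}
Taking $s=1$ in \eqref{eq:flow} shows that $\e$ is invariant, so $P_t$ is a contraction of $\Lt(\e)$ by Jensen's inequality.

By Lemma \ref{lem:Pt}, the semigroup law and strong continuity hold on $\mathcal A$, and hence on $\Lt(\e)$ by density. For bounded $f$, the identity $P_{t+t'}f=P_tP_{t'}f$ then holds everywhere, by \eqref{eq:SF}. By Lemmas \ref{lem:eigen} and \ref{lem:Pt}, the generator agrees with $\mathbf L$ on $\mathcal A$. A dense invariant subspace of the domain is a core \cite[Proposition II.1.7]{EN}, so $\mathcal A$ is one.

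Any strongly continuous semigroup whose generator agrees with $\mathbf L$ on $\mathcal A$ maps $\Pn$ to $e^{-nt}\Pn$, and so coincides with ours. The transition function is unique because continuous functions that agree almost everywhere are equal. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The heat kernel is the locally uniformly convergent series of holomorphic functions \eqref{eq:kernel}, so (c) follows from Weierstrass's theorem on termwise differentiation. Part (d) is \eqref{eq:SF}. For (a) and (b), we first show that, for all $r\in(0,e^{-T})$, $t>T$ and $x\geq0$,
\begin{equation}\label{eq:goal}
|\langle f,\Rn\rangle|\leq Cr^{-n}\qquad\text{and}\qquad P_tf(x)=\sum_{n=0}^\infty e^{-nt}\langle f,\Rn\rangle\Pn(x).
\end{equation}

Suppose that $f\in\Lt(\e)$ and $T=T_\alpha$, or that $f\in\Lt(\eb)$ and $T=0$. The Cauchy-Schwarz inequality and Proposition \ref{prop:bounds}(iv), respectively (iii), give $\I|f(y)\Wn(y)|\,dy\leq Cr^{-n}$. This proves the bound in \eqref{eq:goal}. Together with Proposition \ref{prop:bounds}(i), it also allows us to integrate \eqref{eq:kernel} termwise against $f$, which proves the identity.

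Suppose now that $f=\Lambda g$ and $T=0$, where $g=\sum_ng_n\Ln\in\Lt(\varepsilon)$. By Lemma \ref{lem:Lambda}, $f=\sum_ng_n\Pn$ in $\Lt(\e)$. Biorthogonality gives $\langle f,\Rn\rangle=g_n$, and $|g_n|\leq\|g\|_{\Lt(\varepsilon)}$. By Lemma \ref{lem:Pt},
\[
P_t\Lambda g=\sum_{n=0}^\infty e^{-nt}g_n\Pn\qquad\text{in }\Lt(\e).
\]
By Proposition \ref{prop:bounds}(i), the right-hand side is continuous in $x$ and is, for each fixed $x$, a bounded linear functional of $g$. Applying \eqref{eq:fatou} to $h=\Lambda|g|$ shows that $g\mapsto P_t\Lambda g(x)$ is a well defined bounded functional too. The two functionals agree on every $\Ln$ by Lemma \ref{lem:Pt}, so they are equal. This proves \eqref{eq:goal} in all cases.

By \eqref{eq:goal} and Proposition \ref{prop:bounds}(i), the series \eqref{eq:exp} converges absolutely in $\Lt(\e)$ for $t>T$, and locally uniformly for $(t,x)\in\{\Re t>T\}\times\C$. The first fact gives the expansion in (a). The second gives (b), again by Weierstrass's theorem. Finally, the operator $f\mapsto\langle f,\Rn\rangle\Pn$ has norm at most $\|\Rn\|$. By Proposition \ref{prop:bounds}(iv), the series \eqref{eq:exp} thus converges in operator norm, locally uniformly on $\Re t>T_\alpha$, and its sum is holomorphic there. \qed

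\begin{remark}\label{rem:sharp}
Let $0\leq t<T_\alpha$, and suppose that the series \eqref{eq:exp} converges in $\Lt(\e)$ for every $f\in\Lt(\e)$. The uniform boundedness principle gives $\|\Rn\|\,\|\Pn\|\leq Ce^{nt}$. For each $r\in(0,1)$ the function $\e_{1-r}/\e$ is bounded, so \eqref{eq:mom} gives $r^n\leq C\|\Pn\|$. Hence $\sum_nz^n\Rn$ converges in $\Lt(\e)$ whenever $|z|<e^{-t}$, and in particular at $z=1-2^\alpha$. By \eqref{eq:gen}, its sum at that point is $2^{-\alpha b}\exp(\frac12x^{1/\alpha})$, which is not in $\Lt(\e)$. This contradiction shows that $T_\alpha$ is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} J. Bertoin and M. Yor, On subordinators, self-similar Markov processes and some factorizations of the exponential variable, \emph{Electron. Comm. Probab.} 6 (2001), 95--106.

\bibitem{Car} L. Carlitz, A note on certain biorthogonal polynomials, \emph{Pacific J. Math.} 24 (1968), 425--430.

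\bibitem{CLP} M. Chazal, R. Loeffen and P. Patie, Smoothness of continuous state branching with immigration semigroups, arXiv:1806.00507 (2018).

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{KW} K. Kawazu and S. Watanabe, Branching processes with immigration and related limit theorems, \emph{Theory Probab. Appl.} 16 (1971), 36--54.

\bibitem{Kon} J. D. E. Konhauser, Biorthogonal polynomials suggested by the Laguerre polynomials, \emph{Pacific J. Math.} 21 (1967), 303--314.

\bibitem{Ogu} Y. Ogura, Spectral representation for branching processes with immigration on the real half line, \emph{Publ. Res. Inst. Math. Sci.} 6 (1970), 307--321.

\bibitem{Pat} P. Patie, Exponential functional of a new family of L\'evy processes and self-similar continuous state branching processes with immigration, \emph{Bull. Sci. Math.} 133 (2009), 355--382.

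\bibitem{PS} P. Patie and M. Savov, Cauchy problem of the non-self-adjoint Gauss-Laguerre semigroups and uniform bounds for generalized Laguerre polynomials, \emph{J. Spectr. Theory} 7 (2017), 797--846; arXiv:1501.06433.

\bibitem{PS2} P. Patie and M. Savov, Spectral expansions of non-self-adjoint generalized Laguerre semigroups, \emph{Mem. Amer. Math. Soc.} 272 (2021), no. 1336; arXiv:1506.01625.

\bibitem{Pra} T. R. Prabhakar, On the other set of the biorthogonal polynomials suggested by the Laguerre polynomials, \emph{Pacific J. Math.} 37 (1971), 801--804.

\end{thebibliography}

\end{document}
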